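\documentclass[11pt]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{frontmatter}

\title{On sets of integers with no two equal products of $k$ elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em multiplicative $k$-Sidon set} is a set of positive integers in which the equation $a_1\cdots a_k=b_1\cdots b_k$ has no solution in $2k$ distinct elements. For odd $k\geq 3$, the largest such subset of $[n]$ is known to have $\pi(n)+\pi(n/2)+O(n^{2/3+o(1)})$ elements. The exponent $2/3$ is correct for $k=3$, and Pach asked whether it is still correct for larger odd $k$. We show that the true exponent is less than $2/3$ for every odd $k\geq 7$, and that it is $1/2+\Theta(1/k)$. The same holds for sets in which no product of $2k$ distinct elements is a square. The case $k=5$ remains open.
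\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $k\geq 2$. A set of positive integers is a {\em multiplicative $k$-Sidon set} if it has no $2k$ distinct elements satisfying $a_1\cdots a_k=b_1\cdots b_k$. Write $G_k(n)$ for the largest size of such a subset of $[n]$. Put $\pi_k(n)=\pi(n)$ for even $k$ and $\pi_k(n)=\pi(n)+\pi(n/2)$ for odd $k$. It is known that $G_k(n)\sim\pi_k(n)$, and our subject is the exponent of the error term,
\[ \alpha_k=\inf\{\alpha : G_k(n)\leq \pi_k(n)+O(n^{\alpha})\}.\]
Pach~\cite{P1,P2} proved that $\alpha_3=2/3$ and that $\alpha_k\leq 2/3$ for all odd $k$. At the end of~\cite{P2} he asked for the value of $\alpha_k$ for odd $k>3$, or at least whether it is smaller than $2/3$. We answer the latter question for every odd $k$ other than $5$:

\begin{theorem}\label{main}
For every $k\geq 6$ we have $\alpha_k<2/3$. More precisely,
\begin{itemize}
\item[{\rm (i)}] $\alpha_k\leq \frac12+\frac{2}{3k}$ for even $k\geq 6$, and $\alpha_k\leq \frac12+\frac{1}{3\lfloor (k+1)/4\rfloor}$ for odd $k\geq 11$;
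\item[{\rm (ii)}] $\alpha_7\leq \frac{11}{17}$ and $\alpha_9\leq \frac{17}{27}$.
\end{itemize}
\end{theorem}

The problem goes back to Erd\H{o}s~\cite{E}, who showed that $\alpha_2=3/4$. Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESS} studied the largest size $F_{2k}(n)$ of a subset of $[n]$ in which no $2k$ distinct elements multiply to a square. Clearly $F_{2k}(n)\leq G_k(n)$. For their lower bound, take a graph of girth more than $2k$ with $\Omega(N^{1+1/(2k-1)})$ edges on the $N$ odd primes up to $\sqrt n$. The set consists of the products along its edges, the primes in $(\sqrt n,n]$ and, for odd $k$, the doubles of the primes in $(\sqrt n,n/2]$. This gives
\[ F_{2k}(n)\geq \pi_k(n)+n^{\frac12+\frac{1}{4k-2}-o(1)},\]
and better constructions were found by Pach and Vizer~\cite{PV}. Theorem \ref{main} therefore shows that both $G_k(n)$ and $F_{2k}(n)$ are $\pi_k(n)+n^{1/2+\Theta(1/k)}$, whatever the parity of $k$. For odd $k$, the best earlier upper bounds known to us have exponent $2/3$. For $k=3$ that exponent was reached for $F_6(n)$ by Gy\H{o}ri~\cite{G}, and the later work~\cite{P1,P2} improved the logarithmic factor. We do not determine $\alpha_k$ exactly, and we do not decide whether $\alpha_5<2/3$.

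The plan of the proof comes from Tait and Verstra\"ete~\cite{TV}, who build on~\cite{E}. They factor each integer so that it becomes an edge of a graph, cut the graph into dyadic pieces, handle the large primes through their degrees, and count 4-cycles by convexity. Graphs alone cannot pass the exponent $2/3$, since any factorization into two parts of a product of three primes near $n^{1/3}$ has a part of order at least $n^{2/3}$. We use three factors instead. For even $k$, the resulting triple system is handled by an auxiliary graph on pairs of vertices. This device is due to Naor and Verstra\"ete~\cite{NV2}, who used it to obtain error terms of the form $n^{1/2+O(1/k)}$ for a problem on square products, and it was combined with rainbow cycles by Janzer~\cite{J}. The main contribution here is the case of odd $k$, where the density of the auxiliary graph does not force a cycle of the required length.

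\medskip

{\bf Notation and Organization.} Section \ref{prelim} lists the three extremal results that we quote, and defines trades in triple systems. Section \ref{part1} reduces the problem to triple systems and proves Theorem \ref{main}(i). Section \ref{part2} contains the counting arguments for Theorem \ref{main}(ii).

\medskip

We write $[x]$ for the set of positive integers not exceeding $x$, and $\pi(x)$ for the number of primes in $[x]$. The degree of a vertex $v$ is $d(v)$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ in the proofs depend only on $k$.

\section{Preliminaries}\label{prelim}

{\bf Cycles in graphs and hypergraphs.} The first bound follows from the main theorem of Naor and Verstra\"ete~\cite{NV1}.

\begin{proposition}\label{bip}
Let $k\geq 2$. A bipartite graph with parts of sizes $M$ and $N$ and no cycle of length $2k$ has $O((MN)^{\frac12+\frac1{2k}}+M+N)$ edges.
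\end{proposition}

A {\em Berge cycle} of length $k$ in a hypergraph consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $h_1,\dots,h_k$ with $v_{i-1},v_i\in h_i$, where $v_0=v_k$. The next result is due to Bondy and Simonovits~\cite{BS} for even $k$, and to Gy\H{o}ri and Lemons~\cite{GL} for odd $k$.

\begin{proposition}\label{berge}
Let $k\geq 4$, and let $r=2$ if $k$ is even and $r=3$ if $k$ is odd. An $r$-uniform hypergraph on $N$ vertices with no Berge cycle of length $k$ has $O(N^{1+1/\lfloor k/2\rfloor})$ edges.
\end{proposition}

A walk or cycle in an edge-colored graph is {\em rainbow} if its edges have different colors. Janzer~\cite{J} proved the following.

\begin{proposition}\label{rainbow}
Let $k\geq 4$ be even. A properly edge-colored graph on $N$ vertices with no rainbow cycle of length $k$ has $O(N^{1+2/k})$ edges.
\end{proposition}

\medskip

{\bf Trades in triple systems.} By a {\em triple system} we mean a set $H$ of triples, each having one vertex in each of three disjoint finite sets $X,Y,Z$. We always name the parts so that $|X|\geq|Y|\geq|Z|$, and we write
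\[ m=|H| \quad\mbox{and}\quad \nu=|X||Y||Z|.\]
Identify each triple with the sum of its vertices in the free abelian group on $X\cup Y\cup Z$. A {\em $k$-trade} is a set of $2k$ distinct triples that can be labeled so that $e_1+\dots+e_k=f_1+\dots+f_k$.

The system is {\em linear} if any two vertices lie in at most one triple. In that case
\begin{equation}\label{trivial}
m\leq |Y||Z|=\nu/|X|\leq \nu^{2/3}.
\end{equation}
In particular $m<2|X|$ implies $m^2<2\nu$, so in all our upper bounds for linear systems we may assume that $m\geq 2|X|$. Let $T_k(n)$ be the largest size of a linear triple system with $\nu\leq n$ and no $k$-trade.

\section{Proof of Theorem \ref{main}(i)}\label{part1}

Throughout this section $k\geq 4$ and $Q=n^{\frac12+\frac1{2k}}$.

\subsection{From integers to triples}

\begin{lemma}\label{large}
If $A\subset[n]$ is a multiplicative $k$-Sidon set, then at most $\pi_k(n)+O(Q\log n)$ elements of $A$ have a prime factor greater than $\sqrt n$.
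\end{lemma}

\begin{proof}
Each such element is uniquely of the form $pv$ with $p>\sqrt n$ prime. For $\sqrt n\leq P\leq Q$, join a prime $p\in(P,2P]$ to $v\in[n/P]$ whenever $pv\in A$. This bipartite graph has no cycle of length $2k$, because the two sets of alternate edges of such a cycle have equal products. By Proposition \ref{bip} it has $O(Q)$ edges. Hence $O(Q\log n)$ elements have $p\leq Q$.

Let $r$ be as in Proposition \ref{berge}. For each prime $p>Q$, divide the multiples of $p$ in $A$ into disjoint $r$-sets, with at most $r-1$ elements left over. A prime $p>n/2$ has only one multiple in $[n]$, so at most $\pi_k(n)$ elements are left over in total. Dividing each $r$-set by its prime, we obtain an $r$-uniform hypergraph $K$ on $[n/Q]$, possibly with repeated edges.

Suppose that $h_1,\dots,h_k$ are edges of $K$ coming from different $r$-sets, with primes $p_1,\dots,p_k$. Suppose also that there are vertices $v_0,v_1,\dots,v_k=v_0$ such that $v_{i-1}$ and $v_i$ are distinct members of $h_i$ for each $i$. Then
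\[ \prod_{i=1}^k p_iv_{i-1}=\prod_{i=1}^k p_iv_i\]
is an equation in $2k$ distinct elements of $A$, which is impossible. So $K$ has no Berge cycle of length $k$. Also no edge is repeated $k$ times, since a cycle of length $k$ has a proper vertex coloring with $r$ colors. By Proposition \ref{berge}, the number of edges of $K$ is $O((n/Q)^{(k+1)/(k-1)})=O(Q)$.
\end{proof}

\begin{lemma}\label{reduce}
If $\beta\geq\frac12+\frac1{2k}$ and $T_k(n)=O(n^{\beta})$, then $\alpha_k\leq\beta$.
\end{lemma}

\begin{proof}
Let $A\subset[n]$ be a multiplicative $k$-Sidon set. By Lemma \ref{large}, it is enough to count the $a\in A$ with no prime factor greater than $\sqrt n$. Write such an $a$ as a product of as few factors from $[\sqrt n]$ as possible. Any two of these factors have product greater than $\sqrt n$, so there are at most three. We may therefore fix a factorization $a=xyz$ with $\sqrt n\geq x\geq y\geq z\geq 1$.

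Sort these elements into $O((\log n)^3)$ classes according to the values $i=\lceil\log_2x\rceil$, $j=\lceil\log_2y\rceil$ and $l=\lceil\log_2z\rceil$. The factorizations in one class form a triple system $H$ on disjoint copies $X,Y,Z$ of $[2^i],[2^j],[2^l]$. It has $\nu\leq 8n$ and $|X|\leq 2\sqrt n$, and it has no $k$-trade because $A$ is a multiplicative $k$-Sidon set.

Let $S\subset X\times Y$ be the set of pairs covered by triples of $H$, and view $H$ as a bipartite graph between $S$ and $Z$. A cycle of length $2k$ in this graph is a $k$-trade, so Proposition \ref{bip} gives $|H|=O(|S|+Q)$. Keep one triple for each pair in $S$, and then repeat this step for $X\times Z$ and for $Y\times Z$. What remains is a linear system $H'\subset H$ with
\[ |H|=O(|H'|+Q)=O(T_k(8n)+Q)=O(n^\beta).\]
Summing over the classes gives $|A|\leq\pi_k(n)+O(n^\beta(\log n)^3)$.
\end{proof}

\subsection{Finding even and odd trades}

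The {\em pair graph} $\Gamma$ of a linear triple system $H$ has vertex set $Y\times Z$. We join $(y,z)$ to $(y',z')$ by an edge of color $x$ whenever $\{x,y,z'\}$ and $\{x,y',z\}$ are distinct triples of $H$. By linearity, these two triples are determined by the two ends of the edge, and also by one end and the color. So $\Gamma$ is a simple graph and is properly edge-colored. If $m\geq 2|X|$, then by convexity
\begin{equation}\label{edges}
|E(\Gamma)|=\sum_{x\in X}\binom{d(x)}{2}\geq\frac{m^2}{4|X|}.
\end{equation}
Consider a walk $(y_0,z_0),\dots,(y_\ell,z_\ell)$ in $\Gamma$ with colors $x_1,\dots,x_\ell$. It uses the triples
\[ e_i=\{x_i,y_{i-1},z_i\}\quad\mbox{and}\quad f_i=\{x_i,y_i,z_{i-1}\},\]
which are all distinct if the walk is rainbow. Their signed sum telescopes:
\begin{equation}\label{telescope}
\sum_{i=1}^{\ell}(e_i-f_i)=(y_0-z_0)-(y_\ell-z_\ell).
\end{equation}

\begin{lemma}\label{even}
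For even $k\geq 4$ we have $T_k(n)=O(n^{\frac12+\frac2{3k}})$.
\end{lemma}

\begin{proof}
By (\ref{telescope}), a rainbow cycle of length $k$ in $\Gamma$ gives a $k$-trade. If there is none, then (\ref{edges}), Proposition \ref{rainbow} and (\ref{trivial}) give
$m^2=O(|X|(|Y||Z|)^{1+2/k})=O(\nu^{1+4/(3k)})$.
\end{proof}

To change the parity, we add two trades that have exactly one triple in common. The proof below adapts Lov\'asz's argument~\cite{L} that a hypergraph is 2-colorable if no two of its edges meet in exactly one vertex.

\begin{lemma}\label{split}
Let $r,s\geq 2$. A triple system $H$ with no $(r+s-1)$-trade is the union of a system with no $r$-trade and a system with no $s$-trade.
\end{lemma}

\begin{proof}
Let $H_1$ be a maximal subset of $H$ with no $r$-trade. Suppose that $H\setminus H_1$ contains an $s$-trade, and let $e$ be one of its triples. By maximality, $H_1\cup\{e\}$ contains an $r$-trade through $e$, and the two trades share only $e$. Write them as
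\[ e+e_2+\dots+e_r=f_1+\dots+f_r\quad\mbox{and}\quad e+g_2+\dots+g_s=h_1+\dots+h_s.\]
Then $e_2+\dots+e_r+h_1+\dots+h_s=g_2+\dots+g_s+f_1+\dots+f_r$ is an $(r+s-1)$-trade, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

For even $k$, combine Lemmas \ref{reduce} and \ref{even}. For odd $k\geq 11$, put $r=2\lfloor(k+1)/4\rfloor$ and $s=k+1-r$. Both are even and $s\geq r\geq 6$. By Lemmas \ref{split} and \ref{even},
\[ T_k(n)\leq T_r(n)+T_s(n)=O(n^{\frac12+\frac2{3r}}),\]
and Lemma \ref{reduce} gives the stated bound. \qed

\section{Proof of Theorem \ref{main}(ii)}\label{part2}

For $k=7$ and $k=9$, Lemma \ref{split} leaves us with a system having no 4-trade, and for such a system Lemma \ref{even} is no better than (\ref{trivial}). We use the absence of 4-trades in a different way. It limits the number of 4-cycles with prescribed outer vertices, and this lets us control how two larger configurations overlap.

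\subsection{Counting 4-cycles}

A {\em 4-cycle} in a linear triple system is a sequence of four distinct triples of the form $h_i=\{v_{i-1},v_i,t_i\}$, where $1\leq i\leq 4$ and $v_0=v_4$. We call $t_1,t_2,t_3,t_4$ its {\em tips}.

\begin{lemma}\label{four}
In a linear triple system with no 4-trade, there are at most $32$ different 4-cycles with any given sequence of tips.
\end{lemma}

\begin{proof}
We have $h_1-h_2+h_3-h_4=t_1-t_2+t_3-t_4$. Two 4-cycles with the same tips must therefore share a triple, since otherwise they form a 4-trade. Fix one such 4-cycle. Every other has one of these four triples in one of its four positions. Once $h_i$ is known, there are two choices for $v_i$. Then $h_{i+1}$ is the unique triple containing $v_i$ and $t_{i+1}$, and so on around the cycle. This gives at most $4\cdot4\cdot2$ possibilities.
\end{proof}

\subsection{Finding 9-trades}

\begin{lemma}\label{nine}
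A linear triple system with no 4-trade and no 9-trade has $O(\nu^{17/27})$ triples.
\end{lemma}

\begin{proof}
Let $N=|Y||Z|$ and $D=|E(\Gamma)|/N$. By (\ref{edges}) we have $D\geq m^2/(4\nu)$, so we may assume that $D\geq 16$. Repeatedly deleting vertices of degree less than $D/2$ from $\Gamma$ leaves at least half of the edges. In the remaining graph, a rainbow walk with at most four edges has at least $D/2-4\geq D/4$ rainbow extensions by one edge. Hence $\Gamma$ has $\Omega(ND^5)$ rainbow walks with five edges.

In the notation of (\ref{telescope}), define the {\em label} of such a walk to consist of its ends $(y_0,z_0)$ and $(y_5,z_5)$ and the triple $e_3=\{x_3,y_2,z_3\}$.

\medskip

{\bf Claim.} {\em Given the label and any one of the nine triples $e_1,e_2,e_4,e_5,f_1,\dots,f_5$, there are at most $32^2$ choices for the walk.}

\medskip

The triples $e_1,f_1,e_2,f_2$ form a 4-cycle with tips $y_0,z_0,z_2,y_2$, and $e_4,f_4,e_5,f_5$ form a 4-cycle with tips $y_3,z_3,z_5,y_5$. The label specifies all these tips except $z_2$ and $y_3$, both of which lie in $f_3$. By Lemma \ref{four}, it suffices to show that $f_3$ is determined.

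Suppose that the given triple is in the first 4-cycle. A triple whose tip is known is determined by either of its neighbors on the cycle, because we then know two of its vertices. So the given triple determines $e_1$, $f_1$ and $f_2$. The last two of these supply two vertices of $e_2$, so $e_2$ and $z_2$ are determined. Now $f_3$ is the triple containing $x_3$ and $z_2$. In the same way, a triple of the second 4-cycle determines $y_3$, and hence $f_3$. This proves the claim.

\medskip

If two walks with the same label share no triple other than $e_3$, then equating their sums (\ref{telescope}) and cancelling $e_3$ gives a 9-trade. So each walk with the same label as a fixed walk $W$ has one of the other nine triples of $W$ in one of nine positions. By the claim, each label belongs to $O(1)$ walks. There are at most $N^2m$ labels, so $ND^5=O(N^2m)$. Therefore $m^9=O(\nu^5N)=O(\nu^{17/3})$, by (\ref{trivial}).
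\end{proof}

\subsection{Finding 7-trades}

\begin{lemma}\label{seven}
A linear triple system with no 4-trade and no 7-trade has $O(\nu^{11/17})$ triples.
\end{lemma}

\begin{proof}
Assume that $m\geq 2|X|$. For each part $W\in\{X,Y,Z\}$, split every vertex of $W$ into as few vertices of degree at most $\lceil m/|W|\rceil$ as possible, distributing its triples among them. This yields at most $2|W|$ vertices, and we add isolated vertices to reach exactly that number. Splitting preserves linearity and creates no trades, and $\nu$ grows by a factor of $8$. So we may assume that
\begin{equation}\label{degree}
d(w)\leq 4m/|W|\quad\mbox{for every part $W$ and every $w\in W$.}
\end{equation}

Call $(x_1,x_2,x_3,y_1,y_2,y_3)\in X^3\times Y^3$ {\em admissible} if $H$ contains seven triples, not necessarily distinct, of the form
\[ e_{ij}=\{x_i,y_j,z_{ij}\}\quad(ij=11,12,21,22,33),\qquad f=\{u,y_3,z_{11}\},\qquad g=\{x_3,v,z_{22}\}.\]
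By linearity, the sextuple determines these triples. If they are distinct, we call the sextuple a {\em frame}, and we call $(u,v,z_{12},z_{21},z_{33})$ its {\em boundary}. Note that
\begin{equation}\label{frame}
e_{11}+e_{22}+e_{33}-e_{12}-e_{21}-f-g=z_{33}-z_{12}-z_{21}-u-v.
\end{equation}
Thus two frames with the same boundary must share a triple, or else they form a 7-trade.

Let $R$ be the number of admissible sextuples. We bound $R$ from both sides. The first step of the lower bound follows the idea used by Gishboliner, Shapira and Wigderson~\cite{GSW} to find 5-cycles in graphs with many edge-disjoint triangles.

\medskip

{\bf Claim 1.} $R\geq m^{11}|X|^2/(4\nu^6)$.

\medskip

{\it Proof.} For $y\in Y$, let $H_y$ be the set of triples whose vertex in $Z$ lies in a common triple with $y$. Each $z\in Z$ lies in a common triple with exactly $d(z)$ vertices of $Y$, so
\[ \sum_{y\in Y}|H_y|=\sum_{z\in Z}d(z)^2\geq \frac{m^2}{|Z|}.\]
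For $e\in H_y$, let $a(e)$ and $b(e)$ be the degrees in $H_y$ of the vertices of $e$ in $X$ and in $Y$. Then $\sum_e 1/a(e)\leq|X|$ and $\sum_e 1/b(e)\leq|Y|$, so H\"older's inequality gives
\[ \sum_{e\in H_y}a(e)b(e)\geq\frac{|H_y|^3}{|X||Y|}.\]
The left side counts the $(f,e,g)\in H_y^3$ such that $f$ and $e$ have the same vertex $y_3\in Y$, while $e$ and $g$ have the same vertex $x_3\in X$. Let $z_{11}$ and $z_{22}$ be the vertices of $f$ and $g$ in $Z$. By the definition of $H_y$, there are triples $\{x_1,y,z_{11}\}$ and $\{x_2,y,z_{22}\}$ in $H$. So $(x_1,x_2,x_3,y,y,y_3)$ is admissible, and it determines $y,f,e,g$.

For ${\bf x}=(x_1,x_2,x_3)$, let $D({\bf x})$ be the number of admissible sextuples that begin with ${\bf x}$ and have $y_1=y_2$. By the above and convexity,
\[ \sum_{\bf x}D({\bf x})\geq\sum_{y\in Y}\frac{|H_y|^3}{|X||Y|}\geq\frac{m^6}{|X||Y|^3|Z|^3}=\frac{m^6|X|^2}{\nu^3}.\]

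The only triples that depend on $y_2$ are $e_{12}$, $e_{22}$ and $g$, and their existence depends only on ${\bf x}$ and $y_2$. Let $h({\bf x})$ be the number of $y_2$ for which these three exist. In any sextuple counted by $D({\bf x})$, we may replace $y_2$ by any of these $h({\bf x})$ vertices while keeping $y_1$. Also $D({\bf x})\leq h({\bf x})d(x_3)$, since $y_3$ lies in a triple with $x_3$. By (\ref{degree}) and the Cauchy--Schwarz inequality,
\[ R\geq\sum_{\bf x}D({\bf x})h({\bf x})\geq\frac{|X|}{4m}\sum_{\bf x}D({\bf x})^2\geq\frac{1}{4m|X|^2}\Bigl(\frac{m^6|X|^2}{\nu^3}\Bigr)^2.\]
This proves Claim 1.

\medskip

Call two frames {\em twins} if they have the same boundary and exactly one common triple, and this triple is $e_{12}$ in both or $e_{21}$ in both.

\medskip

{\bf Claim 2.} {\em There are $O(m^5/(\nu|X|))$ ordered pairs of twins.}

\medskip

{\it Proof.} Mark the vertices and triples of the second frame with a star. Choose $e_{11}$, then $f$ through $z_{11}$, then $e_{33}$ through $y_3$, then $g$ through $x_3$, and then $f^*$ through $u$. By (\ref{degree}), there are $O(m^5/(\nu|X|))$ ways to do this. Now $e_{33}^*$ is determined by $y_3^*$ and $z_{33}$, and then $g^*$ is determined by $x_3^*$ and $v$.

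If the common triple is $e_{12}$, then $x_1^*=x_1$ and $y_2^*=y_2$. So $e_{11}^*$ is determined by $x_1$ and $z_{11}^*$. The triples $e_{22},e_{21},e_{21}^*,e_{22}^*$ form a 4-cycle with the known tips $z_{22},y_1,y_1^*,z_{22}^*$.

If the common triple is $e_{21}$, then $x_2^*=x_2$ and $y_1^*=y_1$. So $e_{11}^*$ is determined by $y_1$ and $z_{11}^*$. The triples $e_{22},e_{12},e_{12}^*,e_{22}^*$ form a 4-cycle with the known tips $z_{22},x_1,x_1^*,z_{22}^*$.

In each case Lemma \ref{four} leaves at most $32$ ways to complete the two frames. This proves Claim 2.

\medskip

{\bf Claim 3.} {\em Let $\mathcal C$ be the set of frames with a given boundary, and suppose that it contains $t$ ordered pairs of twins. Then $|\mathcal C|=O(1+\sqrt t)$.}

\medskip

{\it Proof.} The boundary specifies one vertex in each of $f$, $e_{33}$ and $g$. So each of these triples is determined by either of its neighbors in the sequence $e_{11},f,e_{33},g,e_{22}$. Any one triple of this sequence therefore determines $f,e_{33},g$, and with them the tips $z_{11},z_{12},z_{22},z_{21}$ of the 4-cycle $e_{11},e_{12},e_{22},e_{21}$. By Lemma \ref{four}, at most $32$ frames of $\mathcal C$ have a given triple in a given position other than $e_{12}$ and $e_{21}$. The same bound holds if both $e_{12}$ and $e_{21}$ are given, since together they determine $e_{11}$.

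By (\ref{frame}), every frame of $\mathcal C$ shares a triple with any fixed frame of $\mathcal C$. So there is a set $\mathcal C'$ of at least $|\mathcal C|/49$ frames having the same triple in the same position. If $|\mathcal C'|\leq 32$ we are done, and otherwise this position is $e_{12}$ or $e_{21}$. By the previous paragraph, each frame of $\mathcal C'$ shares a second triple with at most $6\cdot6\cdot32$ frames of $\mathcal C'$. It is a twin of all the others, so $t\geq|\mathcal C'|(|\mathcal C'|-1152)$. This proves Claim 3.

\medskip

It remains to count the admissible sextuples that are not frames. If two of the $e_{ij}$ coincide, or if $f$ or $g$ equals some $e_{ij}$ with $i,j\leq 2$, then two coordinates of the sextuple are equal. If $f=e_{33}$ or $f=g$, then $x_3=u$ is determined by $x_1,y_1,y_3$. If $g=e_{33}$, then $y_3=v$ is determined by $x_2,y_2,x_3$. In every case five coordinates determine the sixth, so there are $O(|X|^5)$ such sextuples.

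The number of boundaries is at most $\nu|Z|^2\leq|X|^5$. Summing Claim 3 over the boundaries, and using Claim 2 and the Cauchy--Schwarz inequality, we obtain
\[ R=O\Bigl(|X|^5+\Bigl(\nu|Z|^2\cdot\frac{m^5}{\nu|X|}\Bigr)^{1/2}\Bigr).\]
Compare this with Claim 1. If the first term is the larger, then $m^{11}=O(\nu^6|X|^3)$. Since $|X|\leq\nu/m$ by (\ref{trivial}), this gives $m=O(\nu^{9/14})$, and $9/14<11/17$. If the second term is the larger, then
\[ m^{17}=O\Bigl(\frac{\nu^{12}|Z|^2}{|X|^5}\Bigr)=O(\nu^{11}).\]
In both cases $m=O(\nu^{11/17})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

By Lemma \ref{split} with $r=s=4$, a linear triple system with no 7-trade is the union of two systems with no 4-trade. Lemma \ref{seven} applies to each of them, so $T_7(n)=O(n^{11/17})$.

By Lemma \ref{split} with $r=4$ and $s=6$, a linear triple system with no 9-trade is the union of a system with no 4-trade and a system with no 6-trade. Lemmas \ref{nine} and \ref{even} give
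\[ T_9(n)=O(n^{17/27}+n^{11/18})=O(n^{17/27}).\]
Since $11/17>4/7$ and $17/27>5/9$, Lemma \ref{reduce} yields $\alpha_7\leq 11/17$ and $\alpha_9\leq 17/27$. \qed

\begin{thebibliography}{99}

\bibitem{BS} J. A. Bondy and M. Simonovits. Cycles of even length in graphs. {\em J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{E} P. Erd\H{o}s. On sequences of integers no one of which divides the product of two others and on some related problems. {\em Tomsk. Gos. Univ. Ucen. Zap.} 2 (1938), 74--82.

\bibitem{ESS} P. Erd\H{o}s, A. S\'ark\"ozy and V. T. S\'os. On product representations of powers, I. {\em European J. Combin.} 16 (1995), 567--588.

\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson. An efficient asymmetric removal lemma and its limitations. {\em Forum Math. Sigma} 13 (2025).

\bibitem{G} E. Gy\H{o}ri. $C_6$-free bipartite graphs and product representation of squares. {\em Discrete Math.} 165/166 (1997), 371--375.

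\bibitem{GL} E. Gy\H{o}ri and N. Lemons. 3-uniform hypergraphs avoiding a given odd cycle. {\em Combinatorica} 32 (2012), 187--203.

\bibitem{J} O. Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. {\em Israel J. Math.} 253 (2023), 813--840.

\bibitem{L} L. Lov\'asz. Combinatorial Problems and Exercises, North-Holland, Amsterdam (1979), Chapter 13.

\bibitem{NV1} A. Naor and J. Verstra\"ete. A note on bipartite graphs without $2k$-cycles. {\em Combin. Probab. Comput.} 14 (2005), 845--849.

\bibitem{NV2} A. Naor and J. Verstra\"ete. Parity check matrices and product representations of squares. {\em Combinatorica} 28 (2008), 163--185.

\bibitem{P1} P. P. Pach. Generalized multiplicative Sidon sets. {\em J. Number Theory} 157 (2015), 507--529.

\bibitem{P2} P. P. Pach. An improved upper bound for the size of the multiplicative 3-Sidon sets. {\em Int. J. Number Theory} 15 (2019); arXiv:1801.08733.

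\bibitem{PV} P. P. Pach and M. Vizer. Improved lower bounds for multiplicative square-free sequences. {\em Electron. J. Combin.} 30 (2023), no. 4, P4.31.

\bibitem{TV} M. Tait and J. Verstra\"ete. On sets of integers with restrictions on their products. {\em European J. Combin.} 51 (2016), 268--274.

\end{thebibliography}
\end{document}
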